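\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\coev}{\mathsf{coev}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Vect}{\mathsf{vect}_\Bbbk}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\Sq}[1]{\mathsf{Sqrt}_{#1}(D,\xi_D)}
\newcommand{\YD}[1]{{}^{#1}_{#1}\mathsf{YD}}
\newcommand{\lmod}[1]{#1\text{-}\mathsf{mod}}

\numberwithin{equation}{section}
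\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Modular structures on relative monoidal centers]{Classifying modular structures on relative monoidal centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15, 16T05}
\keywords{braided Hopf algebra, modular tensor category, Radford isomorphism, relative monoidal center, ribbon structure}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the relative monoidal center of a finite tensor category to be modular, over an arbitrary braided tensor category. Its ribbon structures correspond to square roots of the Radford isomorphism taken modulo the base category, and these square roots need not be invertible. We also classify the ribbon structures on Yetter--Drinfeld modules over any Hopf algebra in a rigid braided category with split idempotents, extending a theorem of Kauffman--Radford. As an application, the braided Drinfeld doubles of diagonal type considered by Laugwitz--Walton always have exactly one ribbon structure.
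\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article determines exactly when a relative monoidal center is a modular tensor category. The ground field $\Bbbk$ is algebraically closed, and its characteristic is arbitrary until Section~\ref{sec:examples}.

\smallskip

Following Kerler--Lyubashenko \cite{KL} and Shimizu \cite{Shi1}, a braided finite tensor category is \emph{modular} if it is ribbon and its M\"uger center is $\Vect$. Semisimplicity is not required. We study the following source of such categories.

\begin{definition}[\cite{Lau,LW}]
Let $\cB$ be a braided tensor category with braided opposite $\ov{\cB}$. A finite tensor category $\cC$ is \emph{$\cB$-central} if it is equipped with a braided tensor functor $G\colon\ov{\cB}\to\cZ(\cC)$. Its \emph{relative monoidal center} $\cZ_\cB(\cC)$ is the M\"uger centralizer of $G(\ov{\cB})$ in $\cZ(\cC)$.
\end{definition}

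Laugwitz--Walton \cite[Theorem~1.4]{LW} proved that $\cZ_\cB(\cC)$ is modular under three hypotheses:
\begin{itemize}
\item[(H1)] $\cB$ is finite and non-degenerate;
\item[(H2)] the full image of $G$ is closed under subquotients;
\item[(H3)] the set $\Sq{\cC}$ of square roots of the Radford isomorphism is non-empty.
\end{itemize}
By Shimizu's theorem \cite{Shi2}, (H3) says that the whole center $\cZ(\cC)$ is ribbon, and the twist of $\cZ_\cB(\cC)$ is then obtained by restriction. This method misses the ribbon structures of $\cZ_\cB(\cC)$ that do not extend to $\cZ(\cC)$.

\smallskip

To capture all ribbon structures, we enlarge the notion of a square root. The distinguished invertible object $D$, with its Radford isomorphism $\xi_D$, is an object of the twisted center $\cZ(\id,(-)^{4*})$. So is the tensor square of any object of $\cZ(\id,(-)^{**})$ [Section~\ref{sec:twisted}].

\begin{definition}[Definition~\ref{def:root}]
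A \emph{relative square root} of $(D,\xi_D)$ is a non-zero object $V$ of $\cZ(\id,(-)^{**})$ such that $V\ot V$ is a subquotient of $D\ot G(B)$ for some $B\in\cB$. Two of these, $V$ and $W$, are \emph{equivalent} if $W$ is a subquotient of $V\ot G(B)$ for some $B\in\cB$. The set of equivalence classes is denoted by $\Sq{\cC/\cB}$.
\end{definition}

Our main result needs none of (H1)--(H3).

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $\cB$ be any braided tensor category, with M\"uger center $\cB'$, and let $\cC$ be any $\cB$-central finite tensor category.
\begin{enumerate}
\item The ribbon structures on $\cZ_\cB(\cC)$ are in canonical bijection with $\Sq{\cC/\cB}$.
\item The category $\cZ_\cB(\cC)$ is modular if and only if $G(\cB')\subseteq\Vect$ and $\Sq{\cC/\cB}\neq\varnothing$.
\end{enumerate}
\end{theorem}

For $\cB=\Vect$, part (1) is Shimizu's theorem. The next result locates the hypotheses of \cite{LW} within this criterion.

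\begin{corollary}[Corollary~\ref{cor:nondeg}]
Assume \textnormal{(H1)}. Then \textnormal{(H2)} is automatic, and \textnormal{(H3)} holds if and only if both $\cB$ and $\cZ_\cB(\cC)$ are ribbon. If $\cB$ is pivotal, then $\cZ_\cB(\cC)$ is modular if and only if $V\ot V\cong D\ot G(K)$ for some invertible objects $V\in\cZ(\id,(-)^{**})$ and $K\in\cB$.
\end{corollary}

There are modular relative centers for which (H1) holds and (H3) fails [Example~\ref{ex:nonribbon}], and in general non-invertible roots cannot be avoided [Examples~\ref{ex:semion} and~\ref{ex:Q8}]. Theorem~\ref{thm:main-intro} also covers M\"uger centralizers in an arbitrary braided finite tensor category [Corollary~\ref{cor:centralizer}], whereas \cite[Theorem~1.3]{LW} requires the ambient category to be modular.

\smallskip

The principal examples of relative centers are the categories $\YD{H}(\cB)$ of Yetter--Drinfeld modules over a Hopf algebra $H$ in $\cB$. For these we obtain an explicit classification, which needs no finiteness assumption on $\cB$. Let $g_H$ and $\alpha_H$ be the distinguished grouplike element and character of $H$, and let $\Omega$ be the monodromy with the object of integrals of $H$ [Section~\ref{sec:hopfsetup}].

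\begin{theorem}[Theorem~\ref{thm:KR}]\label{thm:KR-intro}
Let $H$ be a Hopf algebra in a rigid braided monoidal category $\cB$ with split idempotents. The ribbon structures on $\YD{H}(\cB)$ are in bijection with the triples $(\theta,a,\zeta)$ of a twist $\theta$ on $\cB$, a grouplike element $a$, and a character $\zeta$ of $H$ such that
\begin{gather*}
S^2=\theta_H\,\mathrm{ad}_a\,(\zeta^{-1}\ot\id_H\ot\zeta)(\Delta\ot\id_H)\Delta,\\
a^2=g_H,\qquad \zeta^2=\alpha_H,\qquad \theta_{X^*}=(\theta_X\Omega_X^{-1})^*\quad\text{for all }X\in\cB .
\end{gather*}
\end{theorem}

For $\cB=\Vect$, this is the theorem of Kauffman--Radford \cite[Theorem~3]{KR}. Note that the twist $\theta$ is not ribbon unless $\Omega$ is trivial. Applied to Nichols algebras, Theorem~\ref{thm:KR-intro} removes condition (ii) from \cite[Proposition~1.7]{LW}.

\begin{proposition}[Proposition~\ref{prop:diagonal}]\label{prop:diag-intro}
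Each braided Drinfeld double $\mathrm{Drin}_{K^*}(\mathfrak{B}_{\mathbf q}^*,\mathfrak{B}_{\mathbf q})$ of \cite[Section~5.2]{LW} has exactly one ribbon structure. Its module category is modular if and only if the associated symmetric bicharacter $b$ is non-degenerate.
\end{proposition}

We now discuss earlier work. The passage from invertible objects of a twisted center to pivotal structures on $\cZ(\cC)$ is due to Shimizu \cite{Shi4,Shi2}; see also \cite{HZ}. We extend his construction to non-invertible objects, and we use his computation of the monodromy of $D$. The main new step is that every pivotal structure on $\cZ_\cB(\cC)$ arises in this way [Proposition~\ref{prop:exist}]. Sufficient conditions for modularity were given in \cite[Theorem~4.2]{Shi3} for Yetter--Drinfeld modules. They were given by Shimizu--Yadav \cite{SY} for categories of local modules, which are relative centers over a possibly degenerate base. For finite $\cB$, our statements on the M\"uger center and on (H2) can also be deduced from \cite{SY}, and we claim no novelty for them; see \cite[Corollary~3.26]{DMNO} for the semisimple case. Finally, Laugwitz--Sanmarco \cite{LS} studied ribbon structures on doubles of type Super~A. Proposition~\ref{prop:diag-intro} agrees with their uniqueness statement but not with their non-existence statement, so we verify it a second time in Remark~\ref{rem:LS}.

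\section{Preliminaries on monoidal categories}\label{sec:prelim}

Here we fix conventions on tensor categories [Section~\ref{sec:tensor}], ribbon structures [Section~\ref{sec:ribbon}], and centers [Section~\ref{sec:centers}]. Our general reference is \cite{EGNO}.

\subsection{Rigid categories and tensor categories}\label{sec:tensor}
Monoidal categories are taken to be strict. A left dual $X^*$ comes with $\ev_X\colon X^*\ot X\to\one$ and $\coev_X\colon\one\to X\ot X^*$. As in \cite{Shi2}, we assume that $(-)^*$ and the right duality ${}^*(-)$ are strict and mutually inverse. For $n\in\mathbb{Z}$, we write $(-)^{[n]}$ for the $n$-th power of the monoidal functor $(-)^{**}$.

\smallskip

A \emph{tensor category} is a locally finite $\Bbbk$-linear abelian rigid monoidal category with simple unit. Tensoring with a non-zero object is exact and faithful. \emph{Tensor functors} are exact, and hence faithful. \emph{Tensor subcategories} are full and closed under direct sums, subquotients, tensor products, and duals. We identify $\Vect$ with the tensor subcategory generated by $\one$.

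\smallskip

If $G$ is a tensor functor from $\cB$ to a finite tensor category, then the subquotients of the objects $G(B)$ form a finite tensor subcategory $\langle G(\cB)\rangle$. A projective object of $\langle G(\cB)\rangle$ is also injective, so it is a direct summand of some $G(B)$. Hence every object of $\langle G(\cB)\rangle$ is both a subobject and a quotient of an object of the form $G(B)$.

\subsection{Twists, pivotal structures, and ribbon structures}\label{sec:ribbon}
Take a rigid monoidal category with braiding $c$. A \emph{twist} is a natural automorphism $\theta$ of the identity functor with $\theta_{X\ot Y}=(\theta_X\ot\theta_Y)c_{Y,X}c_{X,Y}$. The equation $(\theta^\dagger_X)^*=\theta_{X^*}$ defines another twist $\theta^\dagger$, and $\theta$ is a \emph{ribbon structure} if $\theta^\dagger=\theta$. A \emph{pivotal structure} is a monoidal natural isomorphism $j\colon\id\to(-)^{**}$.

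\smallskip

The \emph{Drinfeld isomorphism} $\phi_X\colon X\to X^{**}$ is determined by
\begin{equation}\label{eq:drinfeld}
\ev_{X^*}(\phi_X\ot\id_{X^*})=\ev_X\,c_{X,X^*}.
\end{equation}
It satisfies $\phi_X\ot\phi_Y=\phi_{X\ot Y}\,c_{Y,X}c_{X,Y}$ \cite[Section~8.9]{EGNO}. So $\theta\mapsto j=\phi\theta$ is a bijection from twists to pivotal structures. Put $\kappa_X:=(\phi_{X^*}^*)^{-1}\phi_X$. Since $j_X^{**}=(j_{X^*}^*)^{-1}$, we have $j_X^{**}j_X=\kappa_X(\theta_X^\dagger)^{-1}\theta_X$. Thus, as in \cite[Section~5]{Shi2},
\begin{equation}\label{eq:ribbon}
\theta\text{ is a ribbon structure}\iff j_X^{**}\,j_X=\kappa_X\ \text{ for all }X.
\end{equation}

\subsection{Monoidal centers and M\"uger centralizers}\label{sec:centers}
For a class $\cS$ of objects in a braided tensor category $\cD$, the \emph{M\"uger centralizer} $\sfC_\cD(\cS)$ is the tensor subcategory of all $X$ with $c_{Y,X}c_{X,Y}=\id$ for every $Y\in\cS$. The \emph{M\"uger center} is $\cD':=\sfC_\cD(\cD)$, and $\cD$ is \emph{non-degenerate} if $\cD'=\Vect$.

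\begin{theorem}[{\cite[Theorems~1.1 and~4.9]{Shi1}}]\label{thm:shi1}
Let $\cD$ be a non-degenerate braided finite tensor category.
\begin{enumerate}
\item We have $\sfC_\cD(\sfC_\cD(\cS))=\cS$ for each tensor subcategory $\cS$.
\item There is an equivalence $\ov{\cD}\boxtimes\cD\to\cZ(\cD)$ sending $W\boxtimes Y$ to $W\ot Y$, with half-braiding $(c_{X,W}^{-1}\ot\id_Y)(\id_W\ot c_{Y,X})$ at $X\in\cD$.\qed
\end{enumerate}
\end{theorem}

This applies to the center $\cZ(\cC)$ of a finite tensor category $\cC$ \cite[Proposition~8.6.3]{EGNO}. Also, every object of $\cC$ is a quotient of an object of $\cZ(\cC)$ \cite[Section~7.13]{EGNO}. We need a variant of the latter fact. For a tensor subcategory $\cA$ of a finite tensor category $\cD$, let $\cZ(\cA;\cD)$ be the category of pairs $(N,\gamma)$, where $N\in\cD$ and $\gamma_X\colon N\ot X\to X\ot N$ is a half-braiding defined only for $X\in\cA$.

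\begin{lemma}[{cf.\ \cite[Section~4]{Shi1}}]\label{lem:restrict}
Every object of $\cZ(\cA;\cD)$ is a quotient of the restriction of an object of $\cZ(\cD)$.
\end{lemma}

\begin{proof}
The category $\cD$ is an indecomposable exact module category over both $\cD\boxtimes\cD^{\ot\mathrm{op}}$ and its tensor subcategory $\cA\boxtimes\cD^{\ot\mathrm{op}}$. The restriction functor $\cZ(\cD)\to\cZ(\cA;\cD)$ is the dual of this inclusion with respect to $\cD$. The dual of an injective tensor functor is surjective by \cite[Theorem~7.17.4]{EGNO}.
\end{proof}

\section{Twisted centers and pivotal structures on relative centers}\label{sec:pivotal}

After recalling twisted centers [Section~\ref{sec:twisted}], we single out those objects that induce pivotal structures on a relative center [Section~\ref{sec:scalar}]. We then show that all pivotal structures are induced by such objects [Section~\ref{sec:exist}].

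\begin{notation}[$\cZ$, $\cA$, $\cE$]
In Sections~\ref{sec:pivotal} and~\ref{sec:main}, $\cB$ is a braided tensor category and $\cC$ is a $\cB$-central finite tensor category, via $G$. We write
\[
\cZ:=\cZ(\cC),\qquad \cE:=\langle G(\ov{\cB})\rangle,\qquad \cA:=\cZ_\cB(\cC)=\sfC_\cZ(\cE).
\]
By Theorem~\ref{thm:shi1}(1), we have $\sfC_\cZ(\cA)=\cE$.
\end{notation}

\subsection{Twisted centers and the Radford isomorphism}\label{sec:twisted}
For $n\in\mathbb{Z}$, let $\cZ_n:=\cZ(\id,(-)^{[n]})$. Its objects are objects $V$ of $\cC$ equipped with a natural isomorphism
\[
\sigma_V(N)\colon V\ot N\to N^{[n]}\ot V,\qquad\text{with}\quad \sigma_V(N\ot N')=(\id\ot\sigma_V(N'))(\sigma_V(N)\ot\id)
\]
for $N,N'\in\cC$. Its morphisms are the morphisms of $\cC$ that commute with $\sigma$. Thus $\cZ_0=\cZ$, with braiding $c_{X,Y}=\sigma_X(Y)$. By \cite[Section~3]{Shi2}, $\cZ_n$ is the category of modules in $\cC$ over a non-zero algebra in $\cC\boxtimes\cC^{\ot\mathrm{op}}$. So $\cZ_n$ is a finite abelian category, its forgetful functor to $\cC$ is exact, and it contains a non-zero object, namely the free module on $\one$.

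\smallskip

For $V\in\cZ_m$ and $W\in\cZ_n$, we regard $V\ot W$ as an object of $\cZ_{m+n}$ through
\[
\sigma_{V\ot W}(N):=(\sigma_V(N^{[n]})\ot\id_W)(\id_V\ot\sigma_W(N)).
\]
As for the ordinary center, taking mates of $\sigma_V$ makes $V^*$ and ${}^*V$ into objects of $\cZ_{-m}$, in such a way that the evaluations and coevaluations are morphisms of $\cZ$. We have $\sigma_{V^{[n]}}(N^{[n]})=\sigma_V(N)^{[n]}$. Naturality of $\sigma_W$ with respect to $\sigma_V(N)$ then says that
\begin{equation}\label{eq:crossed}
\sigma_W(V)\colon W\ot V\to V^{[n]}\ot W\quad\text{is an isomorphism in }\cZ_{m+n}.
\end{equation}

For $X\in\cZ$ and $W\in\cZ_n$, define the \emph{monodromy}
\[
M_{X,W}:=\sigma_W(X)\,\sigma_X(W)\colon X\ot W\to X^{[n]}\ot W.
\]
It is natural in $X$ and $W$, and it is an isomorphism in $\cZ_n$ by \eqref{eq:crossed}. For $V\in\cZ_m$, the definitions give
\begin{equation}\label{eq:mono}
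M_{X,V\ot W}=(\sigma_V(X^{[n]})\ot\id_W)(\id_V\ot M_{X,W})(\sigma_X(V)\ot\id_W).
\end{equation}

The distinguished invertible object $D$ of $\cC$ is an object of $\cZ_2$, with $\sigma_D=\xi_D$ the Radford isomorphism. Shimizu proved that the Radford isomorphism of $\cZ$ is the monodromy with $D$, and that it equals $\kappa$. In our notation, this reads as follows.

\begin{theorem}[{\cite[Section~5 and Theorem~A.6]{Shi2}}]\label{thm:shi2}
For each $X\in\cZ$, we have $M_{X,D}=\kappa_X\ot\id_D$.\qed
\end{theorem}

\subsection{Objects with scalar monodromy}\label{sec:scalar}

\begin{definition}[$t^W$, $\preccurlyeq$]
A non-zero object $W\in\cZ_n$ is \emph{scalar} (on $\cA$) if for each $X\in\cA$ there is a morphism $t^W_X\colon X\to X^{[n]}$ in $\cC$ with $M_{X,W}=t^W_X\ot\id_W$. Such a morphism is unique. For $V,W\in\cZ_n$, we write $W\preccurlyeq V$ if $W$ is a subquotient of $V\ot G(B)$ in $\cZ_n$, for some $B\in\cB$.
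\end{definition}

Invertible objects are scalar. So are the non-zero objects of $\cE$, with $t=\id$.

\begin{lemma}\label{lem:scalar}
Let $V\in\cZ_m$ and $W\in\cZ_n$ be non-zero.
\begin{enumerate}
\item If $W$ is scalar, then $t^W$ is an isomorphism $\id_\cA\to(-)^{[n]}$ of monoidal endofunctors of $\cA$. Each non-zero subquotient of $W$ is scalar and yields the same isomorphism.
\item If $V$ and $W$ are scalar, then so is $V\ot W$, and $t_X^{V\ot W}=(t^W_X)^{[m]}\,t^V_X$.
\item If $V\ot W$ is scalar, then so is $W$.
\item If $m=n$ and $V$ is scalar, then the following are equivalent:
\begin{center}
\textnormal{(a)} $W$ is scalar and $t^W=t^V$;\qquad \textnormal{(b)} ${}^*V\ot W\in\cE$;\qquad \textnormal{(c)} $W\preccurlyeq V$.
\end{center}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $t=t^W$. Since $-\ot W$ is exact and faithful, $t_X$ is invertible and natural in $X$. Next, $t_X\ot\id_W$ is a morphism in $\cZ_n$. Writing this out at $N\in\cC$, and cancelling $\sigma_W(N)$ and then $W$, we obtain
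\[
\sigma_{X^{[n]}}(N^{[n]})(t_X\ot\id)=(\id\ot t_X)\,\sigma_X(N^{[n]}).
\]
So $t_X$ is a morphism in $\cZ$. For $X,Y\in\cA$, we have
\[
M_{X\ot Y,W}=(\id\ot\sigma_W(Y))(M_{X,W}\ot\id_Y)(\id_X\ot\sigma_Y(W))=t_X\ot t_Y\ot\id_W,
\]
so $t$ is monoidal. The last claim follows from the naturality of $M_{X,W}$ in $W$.

(2) Assume only that $W$ is scalar. Then \eqref{eq:mono} and the naturality of $\sigma_V$ give
\begin{equation}\label{eq:mono2}
M_{X,V\ot W}=\big(((t^W_X)^{[m]}\ot\id_V)\,M_{X,V}\big)\ot\id_W\qquad(X\in\cA).
\end{equation}
This implies (2).

(3) Let $X\in\cA$. By \eqref{eq:mono}, $\id_V\ot M_{X,W}=f\ot\id_W$ for some $f\colon V\ot X\to V\ot X^{[n]}$. Put $\mu:=(M_{X,W}\ot\id_{W^*})(\id_X\ot\coev_W)$, so that $\id_V\ot\mu=f\ot\coev_W$. Let $\pi$ be the cokernel of the monomorphism $\coev_W$. Then $\id_V\ot((\id\ot\pi)\mu)=0$, and hence $(\id\ot\pi)\mu=0$. Therefore $\mu=t\ot\coev_W$ for some $t\colon X\to X^{[n]}$. This means that $M_{X,W}=t\ot\id_W$.

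(4) Assume (a), and let $X\in\cA$. By \eqref{eq:mono2}, there is a single endomorphism $h$ of $X\ot{}^*V$ such that $M_{X,{}^*V\ot W}=h\ot\id_W$ and $M_{X,{}^*V\ot V}=h\ot\id_V$. Naturality of $M$ with respect to the coevaluation $e\colon\one\to{}^*V\ot V$ gives $(h\ot\id_V)(\id_X\ot e)=\id_X\ot e$. So $h=\id$, and ${}^*V\ot W$ lies in $\sfC_\cZ(\cA)=\cE$. This is (b). Next, (b) implies (c), since the evaluation $V\ot{}^*V\to\one$ exhibits $W$ as a quotient of $V\ot({}^*V\ot W)$. Finally, (c) implies (a) by (1) and (2).
\end{proof}

\subsection{Realizing pivotal structures}\label{sec:exist}

\begin{proposition}\label{prop:exist}
Every pivotal structure $j$ on $\cA$ equals $t^V$ for some scalar object $V\in\cZ_1$.
\end{proposition}

\begin{proof}
Choose any non-zero $V_0\in\cZ_1$. We will find $V$ inside $V_0\ot Y^*$ for a suitable $Y\in\cZ$. The maps
\[
\gamma_X:=(j_X^{-1}\ot\id_{V_0})\,\sigma_{V_0}(X)\colon V_0\ot X\to X\ot V_0\qquad(X\in\cA)
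\]
are isomorphisms in $\cC$ that are natural and multiplicative in $X$.

\smallskip

\emph{Step 1: lifting $\gamma$ to the center.} Let $\widehat V\in\cZ$ be the image of $V_0$ under the right adjoint of the forgetful functor $\cZ\to\cC$. The counit $e\colon\widehat V\to V_0$ is non-zero, since $V_0$ is a quotient of an object of $\cZ$. By adjunction and duality, composition with $\id\ot e\ot\id$ is a bijection
\[
\Hom_\cZ(T,X\ot\widehat V\ot X')\longrightarrow\Hom_\cC(T,X\ot V_0\ot X')\qquad(T,X,X'\in\cZ).
\]
So for $X\in\cA$ there is a unique morphism $\widehat\gamma_X\colon\widehat V\ot X\to X\ot\widehat V$ in $\cZ$ with $(\id_X\ot e)\widehat\gamma_X=\gamma_X(e\ot\id_X)$. By uniqueness, $\widehat\gamma$ is natural and multiplicative, and the analogous lift of $\gamma_X^{-1}$ is inverse to $\widehat\gamma_X$. Thus $(\widehat V,\widehat\gamma)\in\cZ(\cA;\cZ)$.

\smallskip

\emph{Step 2: using factorizability.} Each object of $\ov{\cZ}\boxtimes\cZ$ is a quotient of some $W\boxtimes Y$. So Lemma~\ref{lem:restrict} and Theorem~\ref{thm:shi1}(2) yield $W,Y\in\cZ$ and an epimorphism $W\ot Y\to\widehat V$ in $\cZ(\cA;\cZ)$. Composing it with $e$, we get a non-zero morphism $f\colon W\ot Y\to V_0$ in $\cC$ such that
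\[
\gamma_X(f\ot\id_X)=(\id_X\ot f)(\sigma_X(W)^{-1}\ot\id_Y)(\id_W\ot\sigma_Y(X))\qquad(X\in\cA).
\]
Let $V_1:=V_0\ot Y^*\in\cZ_1$ and $f_1:=(f\ot\id_{Y^*})(\id_W\ot\coev_Y)\colon W\to V_1$. Then $f_1\neq0$. Since $\coev_Y$ is a morphism in $\cZ$, the last display becomes
\[
\sigma_{V_1}(X)(f_1\ot\id_X)=(j_X\ot f_1)\,\sigma_X(W)^{-1}.
\]
By the naturality of $\sigma_X$, it follows that
\begin{equation}\label{eq:eigen}
M_{X,V_1}(\id_X\ot f_1)=j_X\ot f_1\qquad(X\in\cA).
\end{equation}

\emph{Step 3: passing to a subobject.} For $X\in\cA$, the difference $M_{X,V_1}-j_X\ot\id_{V_1}$ is a morphism in $\cZ_1$. Hence so is its mate $d_X\colon V_1\to{}^*X\ot X^{**}\ot V_1$. Let $V\subseteq V_1$ be the intersection in $\cZ_1$ of the kernels of all $d_X$; by finite length, this is a finite intersection. By \eqref{eq:eigen}, $f_1$ factors through $V$ in $\cC$, so $V\neq0$. By construction, $M_{X,V}=j_X\ot\id_V$ for all $X\in\cA$.
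\end{proof}

\section{Modularity of relative monoidal centers and M\"uger centralizers}\label{sec:main}

We first compute the M\"uger center of $\cZ_\cB(\cC)$ [Section~\ref{sec:muger}] and then prove the main theorem [Section~\ref{sec:mainthm}]. Afterwards, we specialize to non-degenerate $\cB$ and to M\"uger centralizers [Section~\ref{sec:conseq}].

\subsection{The M\"uger center of a relative center}\label{sec:muger}
For finite $\cB$, compare the next result with \cite[Sections~2 and~3]{SY}.

\begin{proposition}\label{prop:muger}
We have $\cA'=\cE'=\langle G(\cB')\rangle$. If $\cB'=\Vect$, then $G\colon\ov{\cB}\to\cE$ is an equivalence.
\end{proposition}

\begin{proof}
Since $\cA$ and $\cE$ are mutual centralizers, $\cA'=\cA\cap\cE=\cE'$. This category clearly contains $G(\cB')$.

For $B,T\in\ov{\cB}$, let $d_{T,B}\colon B\to{}^*T\ot T\ot B$ be the mate of $c_{B,T}c_{T,B}-\id$. The object $B^\circ:=\bigcap_T\ker d_{T,B}$ lies in $\cB'$, and it is a finite intersection. As $G$ is exact and braided, $G(B^\circ)$ is a finite intersection of kernels of the corresponding maps $d_{G(T),G(B)}$. Hence $G(B^\circ)$ contains every subobject of $G(B)$ that centralizes $\cE$. Each object of $\cE'$ embeds in some $G(B)$, and therefore in $G(B^\circ)$. This proves the first claim.

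Now let $\cB'=\Vect$. Each morphism $\one\to G(B)$ factors through $G(B^\circ)$, and $B^\circ$ is a sum of copies of $\one$. So $\Hom(\one,B)\to\Hom(\one,G(B))$ is bijective, and $G$ is fully faithful by duality. Each object of $\cE$ is the image of a morphism $G(B_1)\to G(B_2)$, so it lies in the full image of $G$.
\end{proof}

\subsection{Main result: ribbon structures and modularity of $\cZ_\cB(\cC)$}\label{sec:mainthm}

\begin{definition}[$\Sq{\cC/\cB}$]\label{def:root}
A \emph{relative square root} of $(D,\xi_D)$ is a non-zero object $V\in\cZ_1$ with $V\ot V\preccurlyeq D$. The proof below shows that $\preccurlyeq$ is an equivalence relation on these objects. We write $\Sq{\cC/\cB}$ for the set of equivalence classes.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cB$ be a braided tensor category and $\cC$ a $\cB$-central finite tensor category.
\begin{enumerate}
\item Every relative square root $V$ is scalar, and $V\mapsto\phi^{-1}t^V$ is a bijection from $\Sq{\cC/\cB}$ to the set of ribbon structures on $\cZ_\cB(\cC)$.
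\item The category $\cZ_\cB(\cC)$ is modular if and only if $G(\cB')\subseteq\Vect$ and $\Sq{\cC/\cB}\neq\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:scalar}(1) and Proposition~\ref{prop:exist}, the assignment $V\mapsto t^V$ maps the scalar objects of $\cZ_1$ onto the pivotal structures of $\cA$. By Lemma~\ref{lem:scalar}(4), we have $t^W=t^V$ if and only if $W\preccurlyeq V$.

By Theorem~\ref{thm:shi2}, $D$ is scalar with $t^D=\kappa$. So by Lemma~\ref{lem:scalar}(4), a non-zero $V\in\cZ_1$ satisfies $V\ot V\preccurlyeq D$ if and only if $V\ot V$ is scalar with $t^{V\ot V}=\kappa$. By Lemma~\ref{lem:scalar}(2) and~(3), this holds if and only if $V$ is scalar and $(t_X^V)^{**}\,t_X^V=\kappa_X$ for all $X\in\cA$. By \eqref{eq:ribbon}, the last equation says that $\phi^{-1}t^V$ is a ribbon structure. This proves (1). Part (2) follows from (1) and Proposition~\ref{prop:muger}.
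\end{proof}

\begin{remark}\label{rem:roots}
(1) By Lemma~\ref{lem:scalar}(1), each class has a simple member. So the criterion only involves the finitely many simple objects of $\cZ_1$.

(2) Suppose that $V_0\in\cZ_1$ is invertible and $V_0\ot V_0\cong D$. Every object of $\cZ_1$ has the form $V_0\ot Y$ with $Y\in\cZ$, and its square is isomorphic to $D\ot Y\ot Y$ by \eqref{eq:crossed}. So the relative square roots correspond to the non-zero $Y\in\cZ$ with $Y\ot Y\in\cE$. Two of them, $Y_1$ and $Y_2$, are equivalent precisely when ${}^*Y_1\ot Y_2\in\cE$.
\end{remark}

\subsection{Invertible roots, non-degenerate bases, and M\"uger centralizers}\label{sec:conseq}

\begin{lemma}\label{lem:invertible}
A ribbon structure on $\cA$ extends to a twist on $\cZ$ if and only if its class in $\Sq{\cC/\cB}$ has an invertible member.
\end{lemma}

\begin{proof}
We apply Section~\ref{sec:pivotal} with $\Vect$ in place of $\cB$. An invertible object of $\cZ_1$ is scalar on all of $\cZ$, which gives one direction. Conversely, a pivotal structure on $\cZ$ equals $t^V$ for a simple object $V$ that is scalar on $\cZ$. By Lemma~\ref{lem:scalar}(4), ${}^*V\ot V\in\Vect$. Since $\Hom_\cZ(\one,{}^*V\ot V)\cong\Hom_{\cZ_1}(V,V)=\Bbbk$, the object $V$ is invertible.
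\end{proof}

The set $\Sq{\cC}$ of \cite[Definition~3.3]{LW} consists of the isomorphism classes of invertible $V\in\cZ_1$ with $V^{**}\ot V\cong D$. So \eqref{eq:crossed} and Lemma~\ref{lem:invertible} identify it with $\Sq{\cC/\Vect}$.

\begin{corollary}\label{cor:nondeg}
Let $\cB$ be finite and non-degenerate. Then the full image of $G$ is closed under subquotients, and the following statements hold.
\begin{enumerate}
\item There is a bijection $\Sq{\cC}\cong\{\text{ribbon structures on }\cB\}\times\Sq{\cC/\cB}$.
\item If $\cB$ is pivotal, then $\cZ_\cB(\cC)$ is modular if and only if $V\ot V\cong D\ot G(K)$ for some invertible objects $V\in\cZ_1$ and $K\in\cB$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:muger}, the full image of $G$ is $\cE\simeq\ov{\cB}$. The tensor product gives a braided equivalence $\cE\boxtimes\cA\simeq\cZ$ by \cite[Theorem~4.17]{LW}, whose proof of this equivalence does not use a twist. Twists on a Deligne product are pairs of twists on the factors, and the same holds for ribbon structures; cf.\ \cite[Section~2.1]{LS}. Indeed, every object is a quotient of some $X\boxtimes Y$, and $X\boxtimes\one$ centralizes $\one\boxtimes Y$. The twists on $\ov{\cB}$ are the inverses of those on $\cB$. Now Theorem~\ref{thm:main} gives (1).

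If $\cB$ is pivotal, then every twist on $\cA$ extends to $\cZ$. By Lemma~\ref{lem:invertible}, each class of relative square roots has an invertible member $V$. For invertible $V$, the condition $V\ot V\preccurlyeq D$ says that the invertible object ${}^*D\ot V\ot V$ lies in $\cE$. This proves (2).
\end{proof}

\begin{corollary}\label{cor:centralizer}
Let $\cS$ be a tensor subcategory of a braided finite tensor category $\cD$, and put $\cB:=\cD\boxtimes\ov{\cS}$.
\begin{enumerate}
\item The centralizer $\sfC_\cD(\cS)$ is modular if and only if $\cD$ and $\cS$ are non-degenerate and $\Sq{\cD/\cB}\neq\varnothing$.
\item If $\cD$ is modular, then the ribbon structures on $\sfC_\cD(\cS)$ correspond to the non-zero $Y\in\cD$ with $Y\ot Y\in\cS$, where $Y_1$ and $Y_2$ are identified when ${}^*Y_1\ot Y_2\in\cS$.
\end{enumerate}
\end{corollary}

\begin{proof}
The canonical functor $\ov{\cD}\boxtimes\cS\to\cZ(\cD)$ makes $\cD$ a $\cB$-central category. The centralizer of $\ov{\cD}$ in $\cZ(\cD)$ is $\cD$, so $\cZ_\cB(\cD)=\sfC_\cD(\cS)$. We have $\cB'=\cD'\boxtimes\cS'$ by \cite[Section~4.2]{SY}, so Theorem~\ref{thm:main} gives (1). If $\cD$ is modular, then $\cZ(\cD)\simeq\ov{\cD}\boxtimes\cD$ is ribbon, and Remark~\ref{rem:roots}(2) applies with $\cE=\ov{\cD}\boxtimes\cS$. Each class contains a simple object $W\boxtimes Y$, and hence also $\one\boxtimes Y$. This gives (2).
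\end{proof}

\section{Ribbon structures on Yetter--Drinfeld modules}\label{sec:hopf}

We now treat modules over a braided Hopf algebra by a direct argument, which does not require finiteness. After fixing notation [Section~\ref{sec:hopfsetup}], we factor the automorphisms of the forgetful functor [Section~\ref{sec:factor}] and compute the Drinfeld isomorphism [Section~\ref{sec:u}]. The classification then follows [Section~\ref{sec:KR}].

\subsection{Braided Hopf algebras and their integrals}\label{sec:hopfsetup}
In this section, $(\cB,\psi)$ is a rigid braided monoidal category with split idempotents, and $(H,m,\eta,\Delta,\varepsilon,S)$ is a Hopf algebra in $\cB$. As in \cite{LW}, antipodes are invertible. Put $\cC:=\lmod{H}(\cB)$ and $\cY:=\YD{H}(\cB)$, with actions $\rho$ and coactions $\delta$. For $B\in\cB$, we write $B_\triv$ for $B$ with the trivial action. The half-braidings
\[
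\sigma_X(N):=(\rho_N\ot\id_X)(\id_H\ot\psi_{X,N})(\delta_X\ot\id_N)\qquad(X\in\cY,\ N\in\cC)
\]
identify $\cY$ with the full subcategory $\cZ_\cB(\cC)$ of $\cZ(\cC)$ \cite{Bes,Lau}. Duals in $\cC$ and in $\cY$ are those of $\cB$. With $\bar\rho_N:=\rho_N(S\ot\id_N)$, the action on $N^*$ is given by
\begin{equation}\label{eq:dualaction}
\ev_N(\rho_{N^*}\ot\id_N)=\ev_N(\id_{N^*}\ot\bar\rho_N)(\psi_{H,N^*}\ot\id_N).
\end{equation}

The forgetful functor $\cY\to\cC$ has a lax monoidal right adjoint $R$, where $R(N)=H\ot N$ has coaction $\Delta\ot\id_N$ and the adjoint action \cite[Theorem~3.13]{LW1}. Its unit $\delta_X\colon X\to R(X)$ and its structure map $m\ot\id_N\colon R(\one)\ot R(N)\to R(N)$ are morphisms in $\cY$. Its counit $e_N:=\varepsilon\ot\id_N\colon R(N)\to N$ is $H$-linear, and is a split epimorphism in $\cB$.

\smallskip

A \emph{grouplike element} is a coalgebra map $a\colon\one\to H$, and a \emph{character} is an algebra map $\zeta\colon H\to\one$. Both form groups, and $\mathrm{ad}_a\colon H\to H$ denotes conjugation $h\mapsto aha^{-1}$. The maps
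\[
a_X:=\rho_X(a\ot\id_X),\qquad \zeta_X:=(\zeta\ot\id_X)\delta_X
\]
are monoidal automorphisms of the forgetful functor $F\colon\cY\to\cB$. They commute with each other, as one sees by evaluating the Yetter--Drinfeld condition at $a$ and applying $\zeta$.

\smallskip

By \cite[Section~3]{BKLT}, there are an invertible object $I$, a universal left integral $\Lambda\colon I\to H$, a morphism $\lambda\colon H\to I$, a character $\alpha=\alpha_H$, and a grouplike element $g=g_H$ such that $\lambda\Lambda=\id_I$ and
\begin{align*}
m(\id_H\ot\Lambda)&=\varepsilon\ot\Lambda, & m(\Lambda\ot\id_H)&=\Lambda\ot\alpha,\\
(\id_H\ot\lambda)\Delta&=\eta\ot\lambda, & (\lambda\ot\id_H)\Delta&=\lambda\ot g^{-1}.
\end{align*}
The equation $\psi_{B,I}\psi_{I,B}=\id_I\ot\Omega_B$ defines a monoidal automorphism $\Omega$ of $\id_\cB$.

\subsection{Automorphisms of the forgetful functor}\label{sec:factor}
For $n\in\{0,1\}$, we say that a family $s$ of endomorphisms has \emph{type $n$} if $s_{X\ot Y}=(s_X\ot s_Y)(\psi_{Y,X}\psi_{X,Y})^n$.

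\begin{lemma}\label{lem:factor}
Let $s$ be a natural automorphism of $F$ of type $n$. Then $s_X=\theta_X\,a_X\,\zeta_X$ for a unique automorphism $\theta$ of $\id_\cB$ of type $n$, a unique grouplike element $a$, and a unique character $\zeta$.
\end{lemma}

\begin{proof}
Note that $s_\one=\id$. Put $\zeta:=\varepsilon\,s_{R(\one)}$, and $t_N:=e_N\,s_{R(N)}(\eta\ot\id_N)$ for $N\in\cC$. Naturality of $s$ with respect to $m\ot\id_N$ gives
\[
e_N\,s_{R(N)}(m\ot\id_N)=\zeta\ot e_N\,s_{R(N)};
\]
the double braiding drops out because $\zeta$ has target $\one$. For $N=\one$, this shows that $\zeta$ is multiplicative. It is unital since $\eta\colon\one\to R(\one)$ is a morphism in $\cY$. Precomposing the display with $\id_H\ot\eta\ot\id_N$ gives $e_N\,s_{R(N)}=\zeta\ot t_N$. So for $X\in\cY$ we have
\[
s_X=e_X\,\delta_X\,s_X=e_X\,s_{R(X)}\,\delta_X=t_X\,\zeta_X.
\]
Thus $t$ is invertible and of type $n$ on objects of $\cY$. It is natural for all $H$-linear maps. Using the split epimorphisms $e_N$, we conclude that $t$ has type $n$ on all of $\cC$.

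Now put $a:=t_H\,\eta$, where $H$ is the regular module, and $\theta_B:=t_{B_\triv}$. Since $\Delta$ and $\varepsilon$ are $H$-linear, $a$ is grouplike. Since $\rho_N\colon H\ot N_\triv\to N$ is $H$-linear,
\[
t_N=\rho_N\,t_{H\ot N_\triv}(\eta\ot\id_N)=\rho_N(a\ot\theta_N)=\theta_N\,a_N.
\]
Each $\theta_B$ is invertible, because $B$ is a retract of $R(B_\triv)$ in $\cB$. This proves existence.

For uniqueness, any such factorization has $\zeta=\varepsilon\,s_{R(\one)}$. So $s$ determines $\theta_Na_N$ for $N\in\cY$, and then for all $N\in\cC$ by way of $e_N$. Taking $N=B_\triv$ and $N=H$ recovers $\theta$ and $a$.
\end{proof}

\subsection{The Drinfeld isomorphism}\label{sec:u}
Let $\phi$ be the Drinfeld isomorphism of $\cB$. For a natural automorphism $s$ of $F$, define $s^\dagger$ by $(s_X^\dagger)^*=s_{X^*}$. Then $(st)^\dagger=t^\dagger s^\dagger$, and $s^\dagger=s^{-1}$ when $s$ is monoidal. For $X\in\cY$, let $u_X:=\bar\rho_X\,\delta_X$ be Bespalov's squared antipode \cite{Bes}.

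\begin{lemma}\label{lem:u}
\begin{enumerate}
\item The Drinfeld isomorphism of $\cY$ is $\phi_Xu_X$. Moreover, $u$ commutes with every monoidal automorphism of $F$.
\item If $\theta$ is a twist on $\cB$ and $j=\phi\theta$, then $\rho_{N^{**}}(\id_H\ot j_N)=j_N\,\rho_N(S^2\theta_H^{-1}\ot\id_N)$ for all $N\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Precomposing \eqref{eq:dualaction} with $\id_H\ot\psi_{N,N^*}$ gives
\begin{equation}\label{eq:star}
\ev_N(\rho_{N^*}\ot\id_N)(\id_H\ot\psi_{N,N^*})=\ev_N\,\psi_{N,N^*}(\bar\rho_N\ot\id_{N^*}).
\end{equation}
For $N=X\in\cY$, we precompose with $\delta_X\ot\id_{X^*}$ and obtain
\begin{equation}\label{eq:u}
\ev_X\,\sigma_X(X^*)=\ev_X\,\psi_{X,X^*}(u_X\ot\id_{X^*}).
\end{equation}
By \eqref{eq:drinfeld}, this is the first claim. If $s$ is monoidal, then $s_{X^{**}}=s_X^{**}$. As $\phi_Xu_X$ is a morphism in $\cY$, we get $\phi_Xu_Xs_X=s_X^{**}\phi_Xu_X=\phi_Xs_Xu_X$.

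(2) We use \eqref{eq:dualaction} for $N^*$ with \eqref{eq:drinfeld}, then the naturality of $\psi$, and then \eqref{eq:star}:
\begin{align*}
\ev_{N^*}\big(\rho_{N^{**}}(\id_H\ot\phi_N)\ot\id\big)
&=\ev_N\,\psi_{N,N^*}(\id_N\ot\bar\rho_{N^*})(\psi_{H,N}\ot\id)\\
&=\ev_N(\bar\rho_{N^*}\ot\id_N)(\id_H\ot\psi_{N,N^*})(\psi_{N,H}\psi_{H,N}\ot\id)\\
&=\ev_N\,\psi_{N,N^*}\big(\rho_N(S^2\ot\id_N)\psi_{N,H}\psi_{H,N}\ot\id\big).
\end{align*}
So $\rho_{N^{**}}(\id_H\ot\phi_N)=\phi_N\rho_N(S^2\ot\id_N)\psi_{N,H}\psi_{H,N}$. The claim follows from the naturality of $\theta$ and the identity $\psi_{N,H}\psi_{H,N}(\id_H\ot\theta_N)=(\theta_H^{-1}\ot\id_N)\theta_{H\ot N}$.
\end{proof}

The next result is a braided form of Drinfeld's formula \cite{Dr} for $uS(u)^{-1}$ in a quantum double.

\begin{proposition}\label{prop:radford}
For each $X\in\cY$, we have $u_X^\dagger\,\Omega_X=g_X^{-1}\,u_X\,\alpha_X$.
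\end{proposition}

\begin{proof}
For $N\in\cC$, the map $\Lambda_N:=\rho_N(\Lambda\ot\id_N)\colon(I\ot N)_\triv\to N$ is $H$-linear and natural in $N$. Regard $H$ as the regular module, and consider the $H$-linear map
\[
p:=\Lambda_{X\ot H}(\id_{I\ot X}\ot\eta)=(\rho_X\ot\id_H)(\id_H\ot\psi_{H,X})(\Delta\Lambda\ot\id_X)\colon(I\ot X)_\triv\to X\ot H.
\]
It satisfies $(\id_X\ot\lambda)p=\psi_{I,X}$. We compute $T:=(\lambda\ot\id_X)\,\sigma_X(H)\,p$ in two ways.

First, we have
\[
\sigma_X(X^*)\,\coev_X=(\id_{X^*}\ot u_X^\dagger)\,\psi_{X,X^*}\,\coev_X,
\]
because the left dual of this equation is \eqref{eq:u} for $X^*$. Write $p=(\id_X\ot q)(\coev_X\ot\id_{I\ot X})$, where $q\colon X^*\ot(I\ot X)_\triv\to H$ is $H$-linear. The half-braiding $\sigma_X$ is natural, and it equals $\psi_{X,-}$ on trivial modules. Hence
\begin{align*}
\sigma_X(H)\,p&=(q\ot\id_X)(\id_{X^*}\ot\psi_{X,I\ot X})(\sigma_X(X^*)\,\coev_X\ot\id_{I\ot X})\\
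&=(q\ot u^\dagger_X)\,\psi_{X,X^*\ot I\ot X}(\coev_X\ot\id_{I\ot X})\\
&=(\id_H\ot u_X^\dagger)\,\psi_{X,H}\,p.
\end{align*}
Thus $T=(\id_I\ot u_X^\dagger)\psi_{X,I}\psi_{I,X}=\id_I\ot u_X^\dagger\Omega_X$.

Second, $\sigma_X(H)$ is $H$-linear and $\sigma_X(H)(\id_X\ot\eta)=\delta_X$. So $\sigma_X(H)\,p=\Lambda_{H\ot X}(\id_I\ot\delta_X)$. The map $\beta:=(\id_H\ot\rho_X)(\Delta\ot\id_X)$ is an isomorphism of modules $H\ot X_\triv\to H\ot X$, with inverse $(\id_H\ot\bar\rho_X)(\Delta\ot\id_X)$. Since $\Lambda_{H\ot X_\triv}=\Lambda\ot\alpha\ot\id_X$ and $\beta^{-1}\delta_X=(\id_H\ot u_X)\delta_X$, we obtain
\[
\sigma_X(H)\,p=\beta\,(\Lambda\ot\alpha\ot\id_X)(\id_I\ot\beta^{-1}\delta_X)=\beta\,(\Lambda\ot u_X\alpha_X).
\]
As $(\lambda\ot\id_X)\beta=\lambda\ot g_X^{-1}$, it follows that $T=\id_I\ot g_X^{-1}u_X\alpha_X$. Now cancel $I$.
\end{proof}

\subsection{A braided Kauffman--Radford theorem}\label{sec:KR}

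\begin{theorem}\label{thm:KR}
The twists on $\YD{H}(\cB)$ are in bijection with the triples $(\theta,a,\zeta)$ of a twist on $\cB$, a grouplike element, and a character satisfying
\begin{equation}\label{eq:KR}
S^2=\theta_H\,\mathrm{ad}_a\,(\zeta^{-1}\ot\id_H\ot\zeta)(\Delta\ot\id_H)\Delta.
\end{equation}
The twist attached to such a triple is $\vartheta_X:=u_X^{-1}\,\theta_X\,a_X\,\zeta_X^{-1}$. It is a ribbon structure if and only if
\[
a^2=g_H,\qquad\zeta^2=\alpha_H,\qquad\theta=\theta^\dagger\,\Omega.
\]
\end{theorem}

\begin{proof}
If $J$ is a pivotal structure on $\cY$, then $\phi^{-1}J$ is an automorphism of $F$ of type $1$. By Lemma~\ref{lem:factor}, there is a unique triple $(\theta,a,\zeta)$ with $J_X=j_X\,a_X\,\zeta_X^{-1}$, where $j=\phi\theta$. Conversely, any triple defines a monoidal natural isomorphism $J\colon F\to(-)^{**}F$ by this formula. We claim that all $J_X$ are morphisms in $\cY$ if and only if \eqref{eq:KR} holds.

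Let $V\in\cC$ be the object $\one$ with action $\zeta^{-1}$, and put
\[
\sigma_V(N):=j_N\,a_N\colon V\ot N\to N^{**}\ot V\qquad(N\in\cC).
\]
These isomorphisms of $\cB$ are natural and multiplicative in $N$. Set $l:=(\zeta^{-1}\ot\id_H)\Delta$ and $r:=(\id_H\ot\zeta^{-1})\Delta$. The actions on $V\ot N$ and $N^{**}\ot V$ are $\rho_N(l\ot\id)$ and $\rho_{N^{**}}(r\ot\id)$. By Lemma~\ref{lem:u}(2), all $\sigma_V(N)$ are $H$-linear if and only if
\[
m(a\ot l)=m(S^2\theta_H^{-1}r\ot a);
\]
for the necessity, take $N=H$. This equation says that $S^2\theta_H^{-1}=\mathrm{ad}_a\,l\,r^{-1}$, which is \eqref{eq:KR}. Next, for $X\in\cY$ we have $\sigma_X(V)=\zeta_X^{-1}$, so that
\[
\sigma_V(X)\,\sigma_X(V)=J_X\ot\id_V.
\]
If \eqref{eq:KR} holds, then $V\in\cZ(\id,(-)^{**})$, and $J_X$ is a morphism in $\cZ(\cC)$ by the proof of Lemma~\ref{lem:scalar}(1). That argument only uses \eqref{eq:crossed} and the cancellation of $V$, so it is valid here. Conversely, suppose that all $J_X$ are $H$-linear. Then $\sigma_V(N)$ is $H$-linear for $N\in\cY$, and hence for all $N\in\cC$ by way of $e_N$. This proves the claim. With Lemma~\ref{lem:u}(1), we obtain the bijection and the formula for $\vartheta$.

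Finally, $(\vartheta_X^\dagger)^{-1}=u_X^\dagger\,(\theta_X^\dagger)^{-1}a_X\zeta_X^{-1}$, and $u_X^\dagger=\Omega_X^{-1}g_X^{-1}u_X\alpha_X$ by Proposition~\ref{prop:radford}. The maps $\theta$, $\theta^\dagger$, and $\Omega$ commute with all morphisms of $\cB$. Using Lemma~\ref{lem:u}(1) to cancel $u_X$, we get
\begin{equation}\label{eq:defect}
(\vartheta_X^\dagger)^{-1}\,\vartheta_X=\omega_X\,(g^{-1}a^2)_X\,(\zeta^{-2}\alpha)_X,\qquad\text{where }\ \omega:=(\theta^\dagger)^{-1}\theta\,\Omega^{-1}.
\end{equation}
Here $\omega$ has type $0$. By the uniqueness in Lemma~\ref{lem:factor}, the right-hand side is the identity for all $X$ if and only if $\omega=\id$, $a^2=g$, and $\zeta^2=\alpha$.
\end{proof}

When $\cB$ is a finite tensor category and $\vartheta$ is ribbon, the object $V$ in this proof is a relative square root that corresponds to $\vartheta$ under Theorem~\ref{thm:main}.

\section{Examples of modular categories}\label{sec:examples}

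From now on, $\Bbbk$ has characteristic zero. We apply Theorem~\ref{thm:KR} to Nichols algebras [Section~\ref{sec:nichols}], and then show that relative square roots cannot be replaced by ordinary or invertible ones [Section~\ref{sec:sharp}]. For finite $\cB$, the category $\YD{H}(\cB)$ is non-degenerate if and only if $\cB$ is, by Proposition~\ref{prop:muger} or \cite[Theorem~6.2]{Shi1}.

\subsection{Braided Drinfeld doubles of Nichols algebras}\label{sec:nichols}

\begin{corollary}\label{cor:nichols}
Let $\cB$ be a braided tensor category. Let $H=\bigoplus_{i=0}^{\ell}H_i$ be a graded Hopf algebra in $\cB$ that is generated by $P:=H_1$, with $H_0=\one$ and $H_\ell\neq0$. Then $I\cong H_\ell$, and the following statements hold.
\begin{enumerate}
\item The twists on $\YD{H}(\cB)$ correspond to the twists $\theta$ on $\cB$ with $\theta_P=\id_P$. The ribbon structures correspond to those that also satisfy $\theta=\theta^\dagger\Omega$.
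\item If $P$ generates the tensor category $\cB$, then $\YD{H}(\cB)$ has at most one twist, and any twist on it is a ribbon structure.
\end{enumerate}
\end{corollary}

\begin{proof}
The inclusion $H_\ell\to H$ is a left integral, so it factors through the simple object $I$. Hence $I\cong H_\ell$.

(1) The augmentation ideal of $H$ is nilpotent, so $\varepsilon$ is the only character. Dually, $\eta$ is the only grouplike element. So \eqref{eq:KR} reads $S^2\theta_H^{-1}=\id_H$. The left-hand side is an algebra map, since $S^2m=m(S^2\ot S^2)\psi_{H,H}^2$ and $\theta_Hm=m(\theta_H\ot\theta_H)\psi_{H,H}^2$. As $S=-\id$ on $P$, the condition is equivalent to $\theta_P=\id_P$.

(2) A monoidal automorphism of $\id_\cB$ that is trivial on $P$ is trivial, which gives uniqueness. Given a twist, \eqref{eq:defect} shows that $\omega_N$ is $H$-linear for $N\in\cY$, and hence for all $N\in\cC$ by way of $e_N$. For $N=H$, precomposing $\omega_Hm=m(\id_H\ot\omega_H)$ with $\id_H\ot\eta$ gives $\omega_H=\id_H$. So $\omega_P=\id_P$, and therefore $\omega=\id$.
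\end{proof}

Now take the setting of \cite[Section~5.2]{LW}. There, $\Gamma=\langle g_1\rangle\times\dots\times\langle g_n\rangle$ is a finite abelian group, $K=\Bbbk\Gamma$, and $r$ is a bicharacter of $\Gamma$ with $r(g_i,g_j)=q_{ji}$. The category $\cB_{\mathbf q}$ of $\Gamma$-graded vector spaces is braided by $r$. It is non-degenerate if and only if $b(x,y):=r(x,y)r(y,x)$ is. The Nichols algebra $\mathfrak{B}_{\mathbf q}$ has generators $x_i$ of degree $g_i$, and is assumed to be finite-dimensional. The Yetter--Drinfeld modules over $\mathfrak{B}_{\mathbf q}$ in $\cB_{\mathbf q}$ are the modules over $U:=\mathrm{Drin}_{K^*}(\mathfrak{B}_{\mathbf q}^*,\mathfrak{B}_{\mathbf q})$.

\begin{proposition}\label{prop:diagonal}
The braided category $\lmod{U}$ has exactly one ribbon structure. It is modular if and only if $b$ is non-degenerate.
\end{proposition}

\begin{proof}
The order of $q_{ii}=r(g_i,g_i)$ divides that of $g_i$. So there is a character $\chi$ of $\Gamma$ with $\chi(g_i)=q_{ii}^{-1}$ for all $i$. Multiplication by $r(x,x)\chi(x)$ in degree $x$ is a twist on $\cB_{\mathbf q}$ that fixes each $x_i$. The span of the $x_i$ generates $\cB_{\mathbf q}$, so Corollary~\ref{cor:nichols} applies.
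\end{proof}

\begin{remark}\label{rem:LS}
The main theorem of \cite{LS} asserts that, in type Super~A at a root of unity $q$ of even order, $U$ is ribbon only if the rank is even and all simple roots are odd. This conflicts with Proposition~\ref{prop:diagonal}, so we give a second proof of existence that is independent of Section~\ref{sec:hopf}.

By \cite[Proposition~5.9]{LW}, $U$ is generated by the characters $\nu$ of $\Gamma$, which are grouplike, and by skew-primitive elements $x_i,y_i$. These satisfy
\[
\nu x_i\nu^{-1}=\nu(g_i)x_i,\qquad \nu y_i\nu^{-1}=\nu(g_i)^{-1}y_i,\qquad S^2(x_i)=q_{ii}^{-1}x_i,\qquad S^2(y_i)=q_{ii}y_i.
\]
So the characters of $\Gamma$ are the only grouplike elements of $U$, only the trivial one is central, and $S^2$ is conjugation by $\chi$. If $\mathsf{u}$ is the Drinfeld element of $U$, then $\mathsf{u}S(\mathsf{u})^{-1}$ is grouplike and implements $S^4$ \cite{Dr}. It therefore equals $\chi^2$, and $\chi^{-1}\mathsf{u}$ is a ribbon element by \cite[Theorem~12.3.6]{Rad}.

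For instance, let $q$ have even order $N\geq4$, and take $\Gamma=\mathbb{Z}_N^2$ with $q_{11}=-1$, $q_{12}=q^{-1}$, $q_{21}=1$, $q_{22}=q$. The matrix of exponents of $b$ has determinant $-1$ modulo $N$. So $\lmod{U}$ is modular, although only one simple root is odd.
\end{remark}

\subsection{Examples that need relative square roots}\label{sec:sharp}

\begin{example}[A modular relative center with $\Sq{\cC}=\varnothing$]\label{ex:nonribbon}
Let $\cB_0$ be the category of $\mathbb{Z}_2^2$-graded vector spaces, braided by $r(x,y)=(-1)^{x_1y_2}$. It is non-degenerate, and its four twists all satisfy $\theta^\dagger=\theta$. Let $P$ be the line of degree $(1,1)$. Since $\psi_{P,P}=-\id$, the exterior algebra $H_0=\one\oplus P$ is a Hopf algebra in $\cB_0$. The monodromy $\Omega$ with $P$ has order two, and exactly two twists have $\theta_P=\id$. By Corollary~\ref{cor:nichols} and \eqref{eq:defect}, the non-degenerate category $\cB:=\YD{H_0}(\cB_0)$ has exactly two twists $\vartheta$, and both satisfy $\vartheta=\vartheta^\dagger\Omega$. In particular, $\cB$ is not ribbon.

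As $P$ centralizes $H_0$, it is an object of $\cB$ with trivial action and coaction. Its braidings with objects of $\cB$ are those of $\cB_0$, and $\vartheta_P=\id$. So $H:=\one\oplus P$ is also a Hopf algebra in $\cB$, and its object of integrals has monodromy $\Omega$. By Corollary~\ref{cor:nichols}, both twists of $\cB$ give ribbon structures on $\YD{H}(\cB)$. Thus, for $\cC=\lmod{H}(\cB)$, the category $\cZ_\cB(\cC)$ is modular, with exactly two ribbon structures. But $\Sq{\cC}=\varnothing$ by Corollary~\ref{cor:nondeg}(1).
\end{example}

\begin{example}[A modular relative center with no invertible root]\label{ex:semion}
Let $\cB_0$ be the semion category. It has simple objects $\one$ and $P$, with $P\ot P\cong\one$ and $\psi_{P,P}=\sqrt{-1}\,\id$. The Nichols algebra of $P$ is $H=\bigoplus_{i=0}^3P^{\ot i}$. Every twist of $\cB_0$ has $\theta_P^2=-\id$. So by Corollary~\ref{cor:nichols}, the non-degenerate category $\cN:=\YD{H}(\cB_0)$ has no twist.

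Take any modular category $\cD$, and put $\cC:=\cN\boxtimes\cD$. Let $\ov{\cB}$ be the non-degenerate subcategory $\ov{\cC}\boxtimes\cN$ of $\cZ(\cC)\simeq\ov{\cC}\boxtimes\cC$. Then $\cZ_\cB(\cC)\simeq\cD$ is modular, so relative square roots exist. However, $\cZ(\cC)$ contains $\cN$ and hence is not pivotal. So $\cZ_1$ has no invertible object at all.
\end{example}

\begin{example}[A non-invertible root in a fusion category]\label{ex:Q8}
Let $\cC$ be the category of representations of the quaternion group $Q_8$, embedded in $\cZ(\cC)$ by its symmetry. Let $\cB\subset\cC$ consist of the representations of $Q_8/\{\pm1\}$. The standard spherical structure of $\cC$ is an invertible square root of $D$, so Remark~\ref{rem:roots}(2) applies. The two-dimensional irreducible representation $Y$ satisfies $Y\ot Y\in\cB$, so it defines a ribbon structure on $\cZ_\cB(\cC)$. Its class consists of the direct sums of copies of $Y$. By Lemma~\ref{lem:invertible}, this ribbon structure does not extend to any twist on $\cZ(\cC)$, even though $\cZ(\cC)$ is modular.
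\end{example}

\end{document}
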